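\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Qpb}{\bar{\mathbb Q}_p}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\X}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\RC}{{\mathcal C}}
\newcommand{\triv}{{\mathbf 1}}
\newcommand{\lara}{\langle,\rangle}
\newcommand{\tors}{{\mathrm{tors}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Lie}{Lie}
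\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\disc}{disc}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\begin{document}

\title{Parities of Selmer ranks without isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and $F/K$ a Galois
extension with group $G$. T.~and V.~Dokchitser showed that the
$p^\infty$-Selmer group of $A/F$ gives a self-dual $\Qp G$-representation
and, for principally polarised $A$, expressed the parities of certain sums
of its multiplicities through Tamagawa numbers. We read both results off one
exact sequence, the first by counting ranks and the second by counting indices.
\end{abstract}

\maketitle

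\section{Introduction}

Let $A$ be an abelian variety over a number field $K$, and let $p$ be a prime.
If $F/K$ is a finite Galois extension with group $G$, the $p^\infty$-Selmer
ranks of $A$ over the fields between $K$ and $F$ are all governed by one
$\Qp G$-representation,
$$
  \X=\Hom(\Sel_{p^\infty}(A/F),\Qp/\Zp)\otimes\Qp .
$$
Conjecturally it is $A(F)\otimes\Qp$, which is defined over $\Q$ and is
therefore isomorphic to its dual. This consequence is known unconditionally:

\begin{theorem}[$=$ Theorem \ref{selfdual}]
\label{iselfdual}
The $\Qp G$-representations $\X$ and $\X^*$ are isomorphic.
\end{theorem}

Now fix a relation $\Theta=\sum_H n_H H$ between permutation representations,
that is, an integral combination of subgroups of $G$ with
$\sum_H n_H\Ind_H^G\triv=0$. Let $\cS$ consist of the self-dual irreducible
$\Qp G$-representations and the sums $\tau\oplus\tau^*$ for the remaining
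irreducibles $\tau$. Equip each $\rho\in\cS$ with a non-degenerate
$G$-invariant pairing $\lara_\rho$, and put
\begin{gather*}
  \RC(\Theta,\rho)=\prod_H
  \det\bigl(\tfrac1{|H|}\lara_\rho\bigm|\rho^H\bigr)^{n_H}\in\Qp^*/\Qp^{*2},\\
  \cS_\Theta=\{\rho\in\cS\mid \ord_p\RC(\Theta,\rho)\text{ is odd}\}.
\end{gather*}
Our aim is a short proof of the main theorem of T.~and V.~Dokchitser's
paper~\cite{DD}. In it $C(A/L)$ is the product of the Tamagawa numbers of
$A/L$, normalised as in the list of notation below.

\begin{theorem}[\cite{DD} Thm.~1.6]
\label{main}
Let $A/K$ have a principal polarisation, which for $p=2$ is required to come
from a $K$-rational divisor. Then
$\X\cong\bigoplus_{\rho\in\cS}\rho^{\oplus m_\rho}$ with
$$
  \sum_{\rho\in\cS_\Theta}m_\rho\equiv\ord_p\prod_H C(A/F^H)^{n_H}\mod 2.
$$
\end{theorem}

We obtain it from an equality which needs no hypothesis on $A$ or $p$.
Write $S(A/L)=\varprojlim\Sel_{p^n}(A/L)$ for the compact Selmer group, $A^t$
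for the dual abelian variety, and
$$
  V=S(A/F)\otimes\Qp=\X^*,\qquad V^t=S(A^t/F)\otimes\Qp .
$$
Any polarisation of $A/K$ gives $V\cong V^t$, so by Theorem \ref{iselfdual}
there is a non-degenerate $G$-invariant pairing $\lara:V\times V^t\to\Qp$.
Choose one, and set
$$
  \Reg_p(A/F^H)=\det\bigl(\tfrac1{|H|}\langle a_i,b_j\rangle\bigr)_{i,j}
  \in\Qp^*/\Zp^*,
$$
where $(a_i)$ and $(b_j)$ are bases of $S(A/F^H)$ and $S(A^t/F^H)$ modulo
torsion. Restriction to $F$ makes them bases of $V^H$ and $(V^t)^H$.
Let $\sha_0$ denote the quotient of $\sha[p^\infty]$ by its divisible part;
it is a finite group.

\begin{theorem}[$=$ Theorem \ref{exact}]
\label{iexact}
For every $A/K$, every $p$ and every choice of $\lara$,
$$
  \sum_H n_H\ord_p
  \frac{\Reg_p(A/F^H)\;C(A/F^H)\;|\sha_0(A^t/F^H)|}
       {|A(F^H)[p^\infty]|\;|A^t(F^H)[p^\infty]|}=0 .
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
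The decomposition of $\X$ comes from Theorem \ref{iselfdual}. Identify $A^t$
with $A$, so that $V^t=V\cong\X$ and the denominators in Theorem \ref{iexact}
are squares. The Cassels--Tate pairing on $\sha_0(A/F^H)$ is non-degenerate and
antisymmetric, and it is alternating if the polarisation comes from a rational
divisor (\cite{Tat}, \cite{Fla}; see also \cite{PS}). So $|\sha_0(A/F^H)|$ is
a square as well. Hence every non-degenerate $G$-invariant pairing on $\X$
satisfies
$$
  \sum_H n_H\ord_p\det\bigl(\tfrac1{|H|}\lara\bigm|\X^H\bigr)\equiv
  \sum_H n_H\ord_p C(A/F^H)\mod 2.
$$
For the orthogonal sum of the pairings $\lara_\rho$, the left-hand side is
congruent to $\sum_\rho m_\rho\ord_p\RC(\Theta,\rho)$.
\end{proof}

The proof in \cite{DD} turns $\Theta$ into an isogeny between products of Weil
restrictions of $A$. It needs a Selmer group version of the isogeny invariance
of the Birch--Swinnerton-Dyer quotient (\cite{DD2} Thm.~4.3), the behaviour of
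that quotient under Weil restriction, a description of the dual isogeny, and a
comparison of the composite of the two isogenies with the regulators.
Self-duality takes a second family of isogenies, which approximate $p$-adic
projectors. Later extensions of these results, to function fields \cite{Ces}
and to Jacobians with automorphisms \cite{DGKM,Mor}, also work with an isogeny
and its dual.

These steps can be dropped if Poitou--Tate duality is applied to the Tate module
instead of the kernel of an isogeny. The compact Selmer group and the Pontryagin
dual of the $p^\infty$-Selmer group then lie in one exact sequence \eqref{seq},
and the regulator appears as the determinant of a map from the first to the
second. The sequence is a functor of a $\Zp G$-lattice, so we can take the
alternating sum of the indices of a map of lattices along it. Multiplication by
$p$ gives Theorem \ref{iselfdual}, and a map that realises $\Theta$ gives
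Theorem~\ref{iexact}. Neither argument involves periods or the Cassels--Tate
pairing, and the theorems that we quote are classical ones on which the earlier
proof also rests.

Let us say where the ingredients come from. The sequence \eqref{seq} is the
Cassels--Poitou--Tate sequence (see \cite{CS} Ch.~1) with coefficients.
That self-duality follows from global duality is well known: \cite{DD} points
to Greenberg \cite{Gre} and Nekov\'a\v r \cite{Nek} for this, and we claim no
novelty there. The index $z$ and the combination of duality, Euler
characteristics and local volumes are taken from Tate's proof of isogeny
invariance (\cite{Mil} \S I.7). Indices of maps between permutation modules
were used by Kani \cite{Kan}, de~Smit \cite{dS1} and Bartel--de~Smit \cite{BdS},
and the discriminant step in Lemma \ref{local} is in essence Fr\"ohlich's
factor equivalence theorem for rings of integers (see \cite{dS1}).
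For class groups, algebraic proofs of the analogue of Theorem \ref{iexact} are
due to de~Smit \cite{dS2} and Caputo \cite{Cap}. A variant of that theorem, with
N\'eron--Tate regulators and a correction for the divisible part of $\sha$, is
deduced from \cite{DD2} in \cite{BdS} \S2.4.

\begin{notation}
We keep $A$, $F/K$, $G$ and $p$ as above, and write

\smallskip\noindent
\begin{tabular}{lp{0.78\textwidth}}
$d$, $r$ & $\dim A$ and $d\,[K:\Q]$\\
$\omega$ & a fixed non-zero regular $d$-form on $A/K$\\
$T$, $W$ & $T_pA$ and $A^t[p^\infty]=\Hom(T,\mu_{p^\infty})$\\
$\Sigma$ & a finite set of places of $K$, containing those that divide
  $p\infty$, ramify in $F$ or are bad for $A$\\
$K_\Sigma$ & the maximal extension of $K$ unramified outside $\Sigma$\\
$D_v$ & $\Gal(\bar K_v/K_v)$ for $v|\infty$\\
$M^\vee$ & the Pontryagin dual of $M$.
\end{tabular}

\smallskip\noindent
For a field $L$ between $K$ and $F$, we write

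\smallskip\noindent
\begin{tabular}{lp{0.78\textwidth}}
$H^i_\Sigma(L,\cdot)$ & the continuous cohomology of $\Gal(K_\Sigma/L)$\\
$X(A/L)$ & $\Sel_{p^\infty}(A/L)^\vee$, torsion included\\
$U(A/L)$ & $\bigoplus_w U_w$, where $U_w=\varprojlim A(L_w)/p^n$ and $w$ runs
  over the places of $L$ above $\Sigma$\\
$C(A/L)$ & $\prod_{w\nmid\infty}c_w|\omega/\omega_w^o|_w$, with $c_w$ the
  Tamagawa number, $\omega_w^o$ a N\'eron form and $|\cdot|_w$ the normalised
  absolute value.
\end{tabular}

\smallskip\noindent
A {\em lattice\/} is a $\Zp G$-module that is free of finite rank over $\Zp$.
\end{notation}

\section{Self-duality}

In this section we set up the exact sequence and deduce

\begin{theorem}[$=$ Theorem \ref{iselfdual}]
\label{selfdual}
For every abelian variety $A/K$ and every prime $p$, we have $\X\cong\X^*$ as
$\Qp G$-representations.
\end{theorem}

The global input is the following.

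\begin{theorem}[Poitou, Tate; \cite{Mil} I.4.10, I.5.1]
\label{PT}
Let $M$ be a finite $\Gal(K_\Sigma/K)$-module of $p$-power order, and
$M^D=\Hom(M,\mu_{p^\infty})$. The groups $H^i_\Sigma(K,M)$ are finite, and:

{\rm(a)} There is an exact sequence, natural in $M$,
\begin{multline*}
  H^0_\Sigma(K,M)\to\bigoplus_{v\in\Sigma}\hat H^0(K_v,M)\to
  H^2_\Sigma(K,M^D)^\vee\\
  \to H^1_\Sigma(K,M)\to\bigoplus_{v\in\Sigma}H^1(K_v,M)\to
  H^1_\Sigma(K,M^D)^\vee .
\end{multline*}
Here $\hat H^0$ is Tate cohomology for $v|\infty$ and $H^0$ otherwise, and the
last two maps are localisation and the sum of the local Tate pairings.

{\rm(b)} Localisation gives
$H^3_\Sigma(K,M)\cong\bigoplus_{v|\infty}H^3(D_v,M)$.

{\rm(c)} $\prod_{i=0}^2|H^i_\Sigma(K,M)|^{(-1)^i}
  =|M|^{-[K:\Q]}\prod_{v|\infty}|M^{D_v}|$.
\end{theorem}

Recall also the usual description of Selmer groups (\cite{Mil} \S\S I.3, I.6).
The Kummer map embeds $U_w$ in $H^1(L_w,T)$, and the quotient $T_pH^1(L_w,A)$
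is torsion-free. The preimage of $U(A/L)$ in $H^1_\Sigma(L,T)$ is $S(A/L)$, and
by local duality its annihilator in $H^1_\Sigma(L,W)$ is
$\Sel_{p^\infty}(A^t/L)$. Moreover,
\begin{equation}
\label{torsion}
\begin{gathered}
  S(A/L)_\tors=A(L)[p^\infty],\qquad X(A/L)_\tors=\sha_0(A/L)^\vee,\\
  S(A/L)/\tors=T_p\Sel_{p^\infty}(A/L)=\Hom(X(A/L),\Zp).
\end{gathered}
\end{equation}

Now let $\Lambda$ be a lattice. Put $W_\Lambda=\Hom(\Lambda,W)$ and
$$
  Y_i(\Lambda)=H^i_\Sigma(K,W_\Lambda)^\vee,\qquad
  R(\Lambda)=\bigoplus\nolimits_{v|\infty}\hat H^0(D_v,T\otimes\Lambda).
$$
Let $U(\Lambda)\subset\bigoplus_{v\in\Sigma}H^1(K_v,T\otimes\Lambda)$ consist of
the classes whose restriction to $F$ lies in $U(A/F)\otimes\Lambda$. Let
$S(\Lambda)$ be its preimage in $H^1_\Sigma(K,T\otimes\Lambda)$, and
$X(\Lambda)$ the cokernel of $U(\Lambda)\to Y_1(\Lambda)$. These are all
covariant additive functors to finitely generated $\Zp$-modules, and
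$R(\Lambda)$ and $Y_0(\Lambda)$ are finite.

\begin{lemma}
\label{sequence}
There is an exact sequence, natural in $\Lambda$,
\begin{equation}
\label{seq}
  0\to R(\Lambda)\to Y_2(\Lambda)\to S(\Lambda)\to U(\Lambda)\to
  Y_1(\Lambda)\to X(\Lambda)\to0 .
\end{equation}
Restriction to $F$ and its dual give natural maps
\begin{equation}
\label{rational}
\begin{gathered}
  S(\Lambda)\to(S(A/F)\otimes\Lambda)^G,\qquad
  U(\Lambda)\to(U(A/F)\otimes\Lambda)^G,\\
  (X(A^t/F)\otimes\Lambda)_G\to X(\Lambda),
\end{gathered}
\end{equation}
which become isomorphisms over $\Qp$. If $\Lambda=\Zp[G/H]$ and $L=F^H$, then
$S(\Lambda)=S(A/L)$, $U(\Lambda)=U(A/L)$ and $X(\Lambda)=X(A^t/L)$. In this case
the first two maps in \eqref{rational} are
$x\mapsto\sum_{g\in G/H}g\res(x)\otimes gH$, and the third sends $\xi\otimes H$
to $\xi\circ\res$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{PT}(a) to $(T\otimes\Lambda)/p^n$ and take the inverse limit,
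which is exact as the groups are finite. The global $H^0$ and those at the
finite places disappear, because $A$ has finite torsion over $F$ and over its
non-archimedean completions. Replacing the local $H^1$ by $U(\Lambda)$ and the
global one by its preimage gives \eqref{seq}.

For $F/K$ we have $\cor\circ\res=|G|$ and $\res\circ\cor=\sum_{g\in G}g$. So the
first two maps in \eqref{rational} are isomorphisms over $\Qp$, and so are
$$
  \cor:(U(A/F)\otimes\Lambda)_G\to U(\Lambda),\qquad
  \res^\vee:(H^1_\Sigma(F,W)^\vee\otimes\Lambda)_G\to Y_1(\Lambda).
$$
These two are compatible, as $\cor$ and $\res$ are adjoint for the local
pairings. The third map is the one that they induce on cokernels.

For $\Lambda=\Zp[G/H]$ use Shapiro's isomorphisms, which restrict a class to $L$
and take its component at the coset $H$. They respect the local pairings and
give the stated formulae. It remains to see that $U(\Lambda)$ is no larger than
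$U(A/L)$. If $\res x\in U(A/F)$, then $|H|x=\cor\res x\in U(A/L)$, and so
$x\in U(A/L)$ since the quotient is torsion-free.
\end{proof}

If $M,N$ are finitely generated $\Zp$-modules, define the {\em index\/} of an
isomorphism $f:M\otimes\Qpb\to N\otimes\Qpb$ by
$$
  z(f)=\ord_p\det f+\ord_p|N_\tors|-\ord_p|M_\tors|,
$$
the determinant being taken in bases of $M/\tors$ and $N/\tors$. It is additive
under composition. If $f$ comes from a homomorphism $M\to N$, then
$z(f)=\ord_p(|\coker f|/|\ker f|)$, which is additive in exact sequences by the
snake lemma. An injection of lattices $\phi$ with finite cokernel is invertible
up to a power of $p$, so the index $z(M\phi)$ of the induced map is defined for
each of our functors $M$. By \eqref{seq},
\begin{equation}
\label{alt}
  z(X\phi)-z(S\phi)=z(R\phi)+z(Y_1\phi)-z(Y_2\phi)-z(U\phi).
\end{equation}
The Euler characteristic formula removes $Y_1$ and $Y_2$ from this identity:

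\begin{lemma}
\label{key}
Let $\phi:\Lambda\to\Lambda'$ be an injection of lattices with cokernel of order
$p^\delta$. Suppose that $\Lambda\cong\Lambda'$ as $\Zp D_v$-modules for all
$v|\infty$. Then
$$
  z(X\phi)-z(S\phi)=z(Y_0\phi)+r\delta-z(U\phi).
$$
\end{lemma}

\begin{proof}
By hypothesis $|R(\Lambda)|=|R(\Lambda')|$, so $z(R\phi)=0$. In view of
\eqref{alt}, we have to show that $\chi=z(Y_0\phi)-z(Y_1\phi)+z(Y_2\phi)$
is $-r\delta$.

The map $\phi$ gives an exact sequence $0\to N\to W_{\Lambda'}\to W_\Lambda\to0$
with $|N|=p^{2d\delta}$. Its cohomology sequence shows that
$$
  \chi=\sum_{i=0}^2(-1)^i\ord_p|H^i_\Sigma(K,N)|-\ord_p|B|,
$$
where $B$ is the kernel of $H^3_\Sigma(K,N)\to H^3_\Sigma(K,W_{\Lambda'})$.
For $v|\infty$, let $\phi_v:W_{\Lambda'}^{D_v}\to W_\Lambda^{D_v}$ be the
induced map; its kernel is $N^{D_v}$. Theorem \ref{PT}(b) passes to direct
limits and the cohomology of $D_v$ has period $2$, so
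$$
  B\cong\bigoplus_{v|\infty}\ker\bigl(H^1(D_v,N)\to H^1(D_v,W_{\Lambda'})\bigr)
   \cong\bigoplus_{v|\infty}\coker\phi_v .
$$
Theorem \ref{PT}(c) now gives $\chi=-2r\delta+\sum_{v|\infty}z(\phi_v^\vee)$.

Identify $\Lambda'$ with $\Lambda$ as a $D_v$-module. Then $\phi$ becomes an
endomorphism with $\ord_p\det\phi=\delta$, and $z(\phi_v^\vee)$ is the valuation
of its determinant on $(W^\vee\otimes\Lambda)_{D_v}\otimes\Qp$. Complex
conjugation has trace $0$ on $W^\vee$, so $W^\vee\otimes\Qp$ is free of rank
$m_v=d\,[K_v:\mathbb R]$ over $\Qp D_v$. The space in question is therefore
$\Lambda^{m_v}\otimes\Qp$, and $z(\phi_v^\vee)=m_v\delta$. As $\sum_v m_v=r$,
we get $\chi=-r\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfdual}]
Take $\phi$ to be multiplication by $p$ on any lattice $\Lambda$, so that
$\delta=\rk\Lambda$ and $z(M\phi)=\rk M(\Lambda)$. The logarithm and the normal
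basis theorem give $U(A/F)\otimes\Qp\cong(F\otimes\Qp)^d\cong(\Qp G)^r$, whence
$\rk U(\Lambda)=r\delta$. By Lemma \ref{key}, $\rk S(\Lambda)=\rk X(\Lambda)$.
Since $X(A^t/F)\otimes\Qp\cong\X$ via a polarisation, \eqref{rational} turns
this into
$$
  \dim(\X^*\otimes\Lambda)^G=\dim(\X\otimes\Lambda)_G .
$$
Letting $\Lambda\otimes\Qp$ run through the irreducible representations, we see
that $\X^*$ and $\X$ have the same multiplicities.
\end{proof}

\section{Regulator constants and Tamagawa numbers}

A second application of Lemma \ref{key} yields

\begin{theorem}[$=$ Theorem \ref{iexact}]
\label{exact}
Let $\Theta=\sum_H n_HH$ be a relation between permutation representations, and
define $\Reg_p$ by any non-degenerate $G$-invariant pairing
$\lara:V\times V^t\to\Qp$. Then
$$
  \sum_H n_H\ord_p
  \frac{\Reg_p(A/F^H)\;C(A/F^H)\;|\sha_0(A^t/F^H)|}
       {|A(F^H)[p^\infty]|\;|A^t(F^H)[p^\infty]|}=0 .
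$$
\end{theorem}

\begin{proof}
The permutation lattices
$$
  \Lambda_-=\bigoplus_{n_H<0}\Zp[G/H]^{\oplus|n_H|},\qquad
  \Lambda_+=\bigoplus_{n_H>0}\Zp[G/H]^{\oplus n_H}
$$
have the same character. So there is an injection $\phi:\Lambda_-\to\Lambda_+$
with finite cokernel, say of order $p^\delta$. They are also isomorphic over
each $D_v$, because a set with an involution is determined by its size and its
number of fixed points. Thus Lemma \ref{key} applies:
$$
  \bigl(z(X\phi)-z(S\phi)\bigr)+\bigl(z(U\phi)-r\delta\bigr)-z(Y_0\phi)=0 .
$$
As $Y_0(\Zp[G/H])$ is dual to the finite group $A^t(F^H)[p^\infty]$, we have
$z(Y_0\phi)=\sum_H n_H\ord_p|A^t(F^H)[p^\infty]|$. The two brackets are
evaluated in Lemmas \ref{reg} and \ref{local}, and the result follows.
\end{proof}

Both lemmas concern this $\phi$, and both rest on the following remark. Suppose
$\alpha:M\otimes\Qpb\to N\otimes\Qpb$ is a natural isomorphism between additive
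functors on permutation lattices, and let $\alpha_H$ be its value at $\Zp[G/H]$.
Taking indices in $\alpha_{\Lambda_+}\circ M\phi=N\phi\circ\alpha_{\Lambda_-}$,
we find
\begin{equation}
\label{compare}
  z(N\phi)-z(M\phi)=\sum\nolimits_H n_H\,z(\alpha_H).
\end{equation}

\begin{lemma}
\label{reg}
We have
$$
  z(X\phi)-z(S\phi)=\sum_H n_H\ord_p
  \frac{\Reg_p(A/F^H)\;|\sha_0(A^t/F^H)|}{|A(F^H)[p^\infty]|}.
$$
\end{lemma}

\begin{proof}
The map $a\mapsto\frac1{|G|}\langle a,\cdot\rangle$ is a $G$-isomorphism from
$V$ to $(V^t)^*=X(A^t/F)\otimes\Qp$. Together with \eqref{rational} it gives a
natural isomorphism
$$
  \alpha:\;S(\Lambda)\otimes\Qp=(V\otimes\Lambda)^G\longrightarrow
  ((V^t)^*\otimes\Lambda)_G=X(\Lambda)\otimes\Qp .
$$
Let $L=F^H$ and $a\in S(A/L)$. The $[G:H]$ terms of $\sum_g ga\otimes gH$ all
have the same image in the coinvariants, so $\alpha_H(a)$ is the functional
$\frac1{|H|}\langle a,\cdot\rangle$ on $S(A^t/L)$. By \eqref{torsion},
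$X(A^t/L)/\tors=\Hom(S(A^t/L),\Zp)$, and hence $\det\alpha_H=\Reg_p(A/L)$. The
torsion subgroups are also given by \eqref{torsion}. Now use \eqref{compare}.
\end{proof}

\begin{lemma}
\label{local}
We have $z(U\phi)-r\delta=\sum_H n_H\ord_pC(A/F^H)$.
\end{lemma}

\begin{proof}
We compare $U$ with the functor $\Lambda\mapsto\Lambda^r$, on which $\phi$ has
index $r\delta$. Pick a $K$-basis of $\Lie A$ on which $\omega$ takes the
value $1$. For $L=F^H$, the logarithms at the primes above $p$, extended by zero
at the other places, then give a map $\log:U(A/L)\to(L\otimes\Qp)^d$.
Extend each embedding of $K$ in $\Qpb$ to one embedding $\sigma$ of $F$. The
maps $\sigma\circ\log$ combine to $\lambda:U(A/F)\to\Qpb^{\,r}$, and we set
$$
  \alpha=(\lambda\otimes1)\circ\res:\;
  U(\Lambda)\longrightarrow\Qpb^{\,r}\otimes\Lambda .
$$
This is natural in $\Lambda$, and $\alpha_H(u)=(\sigma g\log u)_{\sigma,\,g\in G/H}$,
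where $\sigma g$ runs once through the embeddings of $L$. On an integral basis
of $L$ these embeddings have determinant $\pm\sqrt{\disc L}$. So $\alpha_H$ is
an isomorphism over $\Qpb$, and
$$
  z(\alpha_H)=\tfrac d2\ord_p\disc L+\sum\nolimits_w z(\log_w),
$$
where $w$ runs over the places above $\Sigma$, and $\log_w$ compares $U_w$ with
$\cO_w^d$ if $w|p$ and with $0$ otherwise.

Let $w$ be finite, with maximal ideal $\mathfrak m\subset\cO_w$ and residue
field $k$ of order $q$. Let $\cA$ be the N\'eron model of $A/L_w$, and put
$E_w=|\cA^0(k)|/q^d$. As $\cA$ is smooth, the kernel $A_n$ of reduction modulo
$\mathfrak m^n$ has index $c_wE_wq^{dn}$ in $A(L_w)$ for $n\ge1$. If $w\nmid p$,
then $A_n$ is pro-$\ell$ for a prime $\ell\ne p$, so
$\ord_p|U_w|=\ord_p(c_wE_w)$. If $w|p$ and $n$ is large, then $\log_w$ maps
$A_n$ isomorphically onto $\mathfrak m^n\Lie\cA$, which has index
$q^{dn}|\omega/\omega_w^o|_w^{-1}$ in $\cO_w^d$. In both cases
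$$
  z(\log_w)=-\ord_p\bigl(c_w\,|\omega/\omega_w^o|_w\,E_w\bigr).
$$
If $w$ is infinite, $H^1(L_w,T)$ is finite and so equals $U_w$. The primes not
above $\Sigma$ contribute $p$-adic units to $C(A/L)$. Therefore
\begin{multline*}
  -z(\alpha_H)=\ord_pC(A/L)-\tfrac d2\ord_p\disc L\\
  +\sum_{w|\Sigma,\;w\nmid\infty}\ord_pE_w+\sum_{w|\infty}\ord_p|H^1(L_w,T)| .
\end{multline*}

Each of the last three terms vanishes when summed with the weights $n_H$. For
the first this is the conductor--discriminant formula. For the second it is
Artin formalism above each prime of $K$, since $E_w^{-1}$ is the Euler factor of
$L(A/L,s)$ at $w$, evaluated at $s=1$ (a standard consequence of \cite{ST}
Lemma~2). The third is the length of
$\bigoplus_{v|\infty}H^1(D_v,T\otimes\Zp[G/H])$, and $\Lambda_+\cong\Lambda_-$
over $D_v$. The lemma now follows from \eqref{compare}.
\end{proof}

We end with a case in which the equality says more than the congruence.

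\begin{example}
Let $p$ be odd and $G$ dihedral of order $2p$, with the relation
$\Theta=\{1\}-2C_2-C_p+2G$. Suppose that $A$ is principally polarised, that
$A(F)[p]=0$, and that the $p^\infty$-Selmer rank is $1$ over both $K$ and $F$.
Then $S(A/F)\cong\Zp$ with trivial action. As $H^0(F,T)=0$,
inflation--restriction and Lemma \ref{sequence} give $S(A/F^H)=S(A/F)^H=\Zp$.
So we may take $\Reg_p(A/F^H)=1/|H|$, and then
$\prod_H\Reg_p(A/F^H)^{n_H}=1/p$. Theorem \ref{exact} becomes
$$
  \ord_p\prod_H C(A/F^H)^{n_H}=1-\ord_p\prod_H|\sha_0(A/F^H)|^{n_H},
$$
while Theorem \ref{main} records only that the left-hand side is odd.
\end{example}

\end{document}
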